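\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kk}{\kappa}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Counting reduced Eisenstein polynomials]{A count of reduced Eisenstein
polynomials without ramification polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eisenstein polynomial, normal form, totally ramified extension,
reduction algorithm, additive polynomial}
\subjclass[2020]{11S15, 11S05, 11Y40}

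\begin{abstract}
Let $L/K$ be a separable totally ramified extension of local fields. Monge proved
that $L$ is generated by exactly $B_{L/K}/\#\Aut(L/K)$ reduced Eisenstein
polynomials, for an explicit integer $B_{L/K}$, and that his reduction algorithm
returns each of them $\#\Aut(L/K)$ times.

We give a short self-contained proof. The residual maps which govern the reduction
are unchanged by a small change of uniformizer, and they measure differences of
digits. These two facts force them to be additive. As a result the proof needs no
Newton polygon, binomial coefficient, norm map or Krasner's lemma, and it never
refers to the residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In this note we give a simpler proof of the main theorem of \cite{Monge}
(Theorem~1 there; we use the numbering of the 2011 preprint). That paper singles
out a family of \emph{reduced} Eisenstein polynomials by restricting certain digits
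of their coefficients. The theorem says that every totally ramified extension is
generated by a member of the family, gives the exact number of members which
generate it, and describes the output of an algorithm which finds them all.

The reduction goes one level at a time. At level $m\geq1$ a uniformizer $x$ is
replaced by $x+\theta x^{m+1}$, and one digit of its minimal polynomial changes by
a fixed multiple of $S_m(\bar\theta)$, for a certain polynomial $S_m$ over the
residue field. To count the outcomes one has to know that $S_m$ is additive, and
how it depends on $x$.

These two points account for most of the work in \cite{Monge}, where they are
treated separately. Additivity is obtained by using valuations of binomial
coefficients to locate the points on the ramification polygon. The dependence on $x$
is handled partly by a congruence theorem for minimal polynomials, and partly by norm
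maps and Krasner's lemma. The later accounts \cite{PS,Doris,Dist} deal with the
dependence on $x$ more quickly, but they too build on the shape of the polygon.

Our observation is that the second point implies the first. The change of a digit
from $x$ to $z$ is the change from $x$ to $y$ plus the change from $y$ to $z$. If
the same function $S_m$ computes all three changes, then it is additive. Everything
else we need about $S_m$ can be read from the factorization of the minimal
polynomial into linear factors, so the polygon can be dropped altogether.

The proof ends with Theorem~\ref{main}. After it we recover the description of
$B_{L/K}$ by automorphism groups, and compare the argument with the earlier ones.
The congruence theorem and the construction of class fields in
\cite[\S\S3--4]{Monge} are separate results, which we neither use nor reprove.

\subsection{Acknowledgements}
The definition of reduced polynomial, the algorithm, the plan of counting the
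choices level by level, and the statements of Theorem~\ref{main} and
Proposition~\ref{aut} are Monge's. Lemma~\ref{digit} and its proof are those of
\cite[Lemma~3]{Monge}; the congruence goes back to Krasner
\cite[p.~157]{Krasner}, as explained in \cite{Keating}. Lemma~\ref{roots}, and its
use to compare residual polynomials, are found in \cite[Proposition~4.4]{GP} and
\cite[\S\S2.2, 4.2]{Doris}. We have not seen the proof of Lemma~\ref{add}
elsewhere, though it has the same pattern as the classical proof that
$\sigma\mapsto\sigma x/x$ induces homomorphisms on ramification groups
\cite[IV, \S2]{Serre}.

\subsection{Notation}
Let $K$ be a local field with ring of integers $\cO_K$ and finite residue field
$\kk$. Fix a uniformizer $\pi_K$ and a set $R\subset\cO_K$ of representatives of
$\kk$. Let $L\subset\Ks$ be a totally ramified extension of degree $n$, with ring of
integers $\cO_L$ and maximal ideal $\kp$. As in \cite{Monge}, extensions are
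separable, and so are the Eisenstein polynomials we consider.

The valuation $v$ on $\Ks$ is normalized by $v(L^\times)=\Z$, and a bar denotes a
residue class. We write $a\sim b$ if $a=b(1+\varepsilon)$ with $v(\varepsilon)>0$.
The valuation of a polynomial is the least valuation of a coefficient. By Gauss's
lemma, the valuation of a product of polynomials is the sum of their valuations.

Let $X$ be the set of uniformizers of $L$. For $x\in X$ the minimal polynomial $f_x$
is Eisenstein of degree $n$, and $\cO_L=\cO_K[x]$. Conversely, every Eisenstein
polynomial generating an extension isomorphic to $L$ is some $f_x$
\cite[I, \S6]{Serre}. We expand $f=f_x$ as
\[
  f(T)=T^n+\sum_{0\leq i<n}\ \sum_{j\geq1}f_{i,j}\pi_K^jT^i,\qquad f_{i,j}\in R,
\]
and call $d_{nj+i}(x)=\overline{f_{i,j}}$ the \emph{digit} of $f$ in position
$nj+i$. The digits determine $f$. In the equation $f(x)=0$ all terms other than
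$x^n$ and $f(0)$ have valuation $>n$, so we can put
\[
  \eta_x=\overline{-f(0)/\pi_K}=\overline{x^n/\pi_K}\in\kk^\times.
\]

Let $\Gamma$ be the set of $K$-embeddings of $L$ in $\Ks$. For $\sigma\in\Gamma$ and
real $r\geq0$ put
\[
  u_\sigma(x)=\frac{\sigma x-x}{x},\qquad i(\sigma)=v(u_\sigma(x))\in[0,\infty],
  \qquad \Gamma_r=\{\sigma:i(\sigma)\geq r\}.
\]
By Lemma~\ref{roots} below, $i(\sigma)$ does not depend on $x$. Its finite values
are the \emph{breaks}, and $t$ is the largest break (take $t=0$ if $n=1$). The
Hasse--Herbrand function $\phi$ and its rescaling $h$ are given by
\[
  n\phi(r)=\int_0^r\#\Gamma_s\,ds=\sum_{\sigma\in\Gamma}\min\{r,i(\sigma)\},
  \qquad h(r)=n\phi(r)+n.
\]
The letter $m$ always denotes an integer $\geq0$.

\section{Reduction of uniformizers and the number of reduced polynomials}

We start from the ramification polynomial of $x\in X$, which we keep in factored
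form:
\[
  \Phi_x(T)=x^{-n}f_x(x+xT)=\prod_{\sigma\in\Gamma}\bigl(T-u_\sigma(x)\bigr).
\]

\begin{lemma}\label{roots}
For all $x,y\in X$ and $\sigma\in\Gamma$ we have $u_\sigma(y)\sim u_\sigma(x)$.
\end{lemma}

\begin{proof}
Since $y/x$ is a unit of $\cO_K[x]$, we have a finite sum $y=c_1x+c_2x^2+\cdots$
with $c_k\in\cO_K$ and $c_1$ a unit. For $k\geq2$, the difference $(\sigma x)^k-x^k$
is $\sigma x-x$ times an element of positive valuation. Hence
$\sigma y-y\sim c_1(\sigma x-x)$. Now divide by $y\sim c_1x$.
\end{proof}

The factor $x^mT-u_\sigma(x)$ of $\Phi_x(x^mT)$ has valuation $\min\{m,i(\sigma)\}$.
So $\Phi_x(x^mT)\in L[T]$ has valuation $n\phi(m)$, and in particular $n\phi(m)$ and
$h(m)$ are integers. Normalizing and reducing, we get a polynomial over $\kk$,
\begin{equation}\label{S}
  S_{m,x}(T):=\overline{x^{-n\phi(m)}\Phi_x(x^mT)}
  =\overline{x^{-e}\prod_{\sigma\notin\Gamma_m}(-u_\sigma(x))}\ \cdot
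   \prod_{\sigma\in\Gamma_m}\Bigl(T-\overline{u_\sigma(x)/x^m}\Bigr).
\end{equation}
Here $e=n\phi(m)-m\,\#\Gamma_m=\sum_{\sigma\notin\Gamma_m}i(\sigma)$, so the first
factor is a non-zero constant.

\begin{prop}\label{inv}
\begin{enumerate}
\item[(a)] $S_{m,x}$ and $\eta_x$ depend only on $x$ modulo $\kp^2$.
\item[(b)] The number $b_m$ of distinct roots of $S_{m,x}$ in $\kk$ does not depend
on $x$. It is at least $1$, and it equals $1$ if $m$ is not a break.
\item[(c)] For $m>t$ the polynomial $S_{m,x}$ has degree $1$. The function $h$ maps
the integers $>t$ bijectively onto the integers $>h(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $y\sim x$ then $\eta_y=\eta_x$, and by Lemma~\ref{roots} no residue on the right
of \eqref{S} changes when $x$ is replaced by $y$. For arbitrary $y\in X$, the same
lemma shows that every root is multiplied by $\overline{(x/y)^m}\in\kk^\times$. The
identity embedding gives the root $0$, and if $m$ is not a break then so does every
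$\sigma\in\Gamma_m$. This proves (a) and (b). For $r>t$ the set $\Gamma_r$ has one
element. So $S_{m,x}$ is linear for $m>t$, and $h$ has slope $1$ on $[t,\infty)$.
Since $h$ takes integers to integers, (c) follows.
\end{proof}

We define
\[
  B_{L/K}=\prod_{m\geq0}b_m.
\]
As $f_x$ is Eisenstein we have $S_{0,x}=(1+T)^n-1$. Thus $b_0$ is the number of
$n$-th roots of unity in $\kk$, which is also the order of
$\kk^\times/(\kk^\times)^n$. Only integer breaks contribute to the product, so
$B_{L/K}$ is the number defined in \cite[\S2.3]{Monge}.

\subsection{Change induced on the digits, and additivity}
For $m\geq1$ write $h(m)=nj+i$ with $0\leq i<n$, and consider the map
\[
  D_{m,x}:\kk\to\kk,\qquad D_{m,x}(a)=\eta_x^{\,j}\,S_{m,x}(a).
\]

\begin{lemma}\label{digit}
Let $m\geq1$, $x\in X$, $\theta\in\cO_L$ and $y=x+\theta x^{m+1}$. Then
$d_w(x)=d_w(y)$ for $w<h(m)$, and
\[
  d_{h(m)}(x)-d_{h(m)}(y)=D_{m,x}(\bar\theta).
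\]
\end{lemma}

\begin{proof}
Put $f=f_x$ and $g=f_y$. Since $g(y)=0$,
\[
  \sum_{k,l}(f_{k,l}-g_{k,l})\,\pi_K^ly^k=f(y)=x^n\Phi_x(x^m\theta).
\]
The right side is $x^{h(m)}$ times an element of $\cO_L$ with residue
$S_{m,x}(\bar\theta)$. Each term on the left is either zero or has valuation exactly
$nl+k$, and these numbers are distinct. So the terms with $nl+k<h(m)$ vanish. Now
divide by $\pi_K^jy^i$ and reduce, using $x^{h(m)}/(\pi_K^jy^i)\sim(x^n/\pi_K)^j$.
\end{proof}

\begin{lemma}\label{add}
For $m\geq1$ the map $D_{m,x}$ is additive, and its kernel has order $b_m$.
\end{lemma}

\begin{proof}
Given $\theta,\theta'\in\cO_L$, put $y=x+\theta x^{m+1}$ and $z=y+\theta'y^{m+1}$.
Since $y\sim x$, the element $(z-x)/x^{m+1}$ has residue $\bar\theta+\bar\theta'$.
Writing $d=d_{h(m)}$ and applying Lemma~\ref{digit} three times, we get
\[
  D_{m,x}(\bar\theta+\bar\theta')=\bigl(d(x)-d(y)\bigr)+\bigl(d(y)-d(z)\bigr)
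  =D_{m,x}(\bar\theta)+D_{m,y}(\bar\theta').
\]
But $D_{m,y}=D_{m,x}$ by Proposition~\ref{inv}(a). The kernel is the set of roots of
$S_{m,x}$ in $\kk$.
\end{proof}

The data $h$, $\eta_x$ and $S_{m,x}$ are the same for all roots of $f_x$, so they
are attached to the polynomial. Lemma~\ref{add} now allows us to state
\cite[Definition~1]{Monge}.

\begin{definition}\label{red}
Fix a set $A_0$ of representatives of $\kk^\times/(\kk^\times)^n$. For each $m\geq1$
fix a set $A_m$ of representatives of $\kk/D_{m,x}(\kk)$, chosen in any way as a
function of $(m,h,\eta_x,S_{m,x})$. The polynomial $f_x$ is \emph{reduced} if it
satisfies all the conditions
\[
  (C_0)\quad\eta_x\in A_0,\qquad\qquad
  (C_m)\quad d_{h(m)}(x)\in A_m\quad(m\geq1).
\]
In that case we also call the uniformizer $x$ reduced.
\end{definition}

By Proposition~\ref{inv}(c), each position $w>h(t)$ is $h(m)$ for a unique $m>t$,
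and the corresponding $A_m$ has a single element. We call this element the
\emph{prescribed digit} in position $w$. It depends only on $x$ modulo $\kp^2$, and
it is $0$ for the usual choice of representatives.

\subsection{Counting reduced polynomials}
A \emph{ball of level $m$} is a class of $X$ under congruence modulo $\kp^{m+1}$.
The only ball of level $0$ is $X$. The elements of the ball of level $m$ around $x$
are
\begin{equation}\label{move}
  y=\theta x\quad(m=0,\ \theta\in\cO_L^\times),\qquad
  y=x+\theta x^{m+1}\quad(m\geq1,\ \theta\in\cO_L),
\end{equation}
and the balls of level $m+1$ inside it correspond bijectively to the values of
$\bar\theta$.

\begin{prop}\label{branch}
In any ball of level $m$, the elements satisfying $(C_m)$ form exactly $b_m$ balls
of level $m+1$.
\end{prop}

\begin{proof}
For $m\geq1$ the set $A_m$ is constant on the ball, by Proposition~\ref{inv}(a). So
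by Lemma~\ref{digit} and the formula for $\eta_y$, condition $(C_m)$ for the element
$y$ in \eqref{move} reads
\begin{equation}\label{cond}
  \bar\theta^{\,n}\eta_x\in A_0\quad(m=0),\qquad
  d_{h(m)}(x)-D_{m,x}(\bar\theta)\in A_m\quad(m\geq1).
\end{equation}
In both cases the left side runs over a coset of the image of a homomorphism whose
kernel has order $b_m$. That coset meets $A_m$ exactly once, so there are exactly
$b_m$ solutions $\bar\theta$.
\end{proof}

The reduction algorithm of \cite[\S\S2.1, 2.3]{Monge} solves \eqref{cond} in all
possible ways. In our notation it is the following.

\begin{algo}[All reduced polynomials]\label{alg}
Start with the list whose only entry is the given Eisenstein polynomial.
\begin{enumerate}
\item For $m=0,1,\dots,\lfloor t\rfloor$, replace each entry $f_x$ by the
polynomials $f_y$, one for each solution $\bar\theta$ of \eqref{cond}. Here $y$ is
given by \eqref{move} with an arbitrary lift $\theta$.
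\item In each entry, replace the digits in positions $>h(t)$ by the prescribed
digits. Return the list, keeping repetitions.
\end{enumerate}
\end{algo}

The freedom in the lift $\theta\in\cO_L$ covers the arbitrary higher order terms
which Monge allows in a substitution.

\begin{theo}[Monge]\label{main}
Every separable totally ramified extension $L/K$ is generated by a reduced
polynomial, and exactly
\[
  B_{L/K}/\#\Aut(L/K)
\]
reduced polynomials generate it. Given any Eisenstein polynomial which generates an
extension isomorphic to $L$, Algorithm~\ref{alg} returns a list of length $B_{L/K}$
consisting of these reduced polynomials, each repeated $\#\Aut(L/K)$ times.
\end{theo}

\begin{proof}
Let $X_m$ be the set of uniformizers satisfying $(C_0),\dots,(C_m)$, and put
$M=\lfloor t\rfloor$. By Proposition~\ref{branch} and induction, $X_m$ consists of
$b_0\cdots b_m$ balls of level $m+1$. For $m>M$ we have $b_m=1$. So $X_M$ consists
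of $B_{L/K}$ balls, and each of them contains exactly one ball of $X_m$ for every
$m>M$. As $L$ is complete, these nested balls shrink to a single point. Hence each
ball of $X_M$ contains exactly one reduced uniformizer, and there are
$B_{L/K}\geq1$ reduced uniformizers in all.

The reduced polynomials generating $L$ are the minimal polynomials of these
uniformizers. Each has $\#\Aut(L/K)$ roots in $L$, all of them reduced uniformizers.
This proves the first assertion.

By the same induction, after round $m$ of step (1) the list consists of the
polynomials $f_x$ for one $x$ in each ball of $X_m$. Take such an $x$ after round
$M$, and let $x^*\equiv x \pmod{\kp^{M+2}}$ be the reduced uniformizer in its ball.
By Lemma~\ref{digit}, $f_x$ and $f_{x^*}$ have the same digits in positions
$<h(M+1)$, and hence in all positions $\leq h(t)$. In the other positions $f_{x^*}$
has the prescribed digits, which are the same for $x$ and $x^*$. So step (2) turns
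$f_x$ into $f_{x^*}$. The output therefore has one entry $f_{x^*}$ for each reduced
uniformizer $x^*$, which proves the second assertion.
\end{proof}

As an example take $K=\Q_2$, $\pi_K=2$, $R=\{0,1\}$, with $0\in A_m$ for $m\geq1$,
and let $x^4+2=0$. The $u_\sigma(x)$ are $0$, $-2$ and $-1\pm\sqrt{-1}$, so the
breaks are $2$ and $4$. Formula \eqref{S} gives $S_{2,x}=T^2(T+1)^2$ and
$S_{4,x}=T(T+1)$. Thus $B_{L/K}=4$, while $\#\Aut(L/K)=2$, and there are two reduced
polynomials. One is $T^4+2$. The other is $T^4+8T^3+2$, obtained from
$f_{x+x^3+x^4}=T^4+8T^3+32T^2+64T+66$ by erasing the digits beyond $h(4)=16$.

\begin{remark}
Finiteness of $\kk$ was used only to rewrite $b_0$ as the order of
$\kk^\times/(\kk^\times)^n$. With $B_{L/K}=\prod b_m$, the theorem and its proof hold
over any complete discretely valued field, for every finite separable extension
whose ramification index equals its degree.
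\end{remark}

\subsection{Interpretation of the factors as numbers of automorphisms}
Monge also expresses $B_{L/K}$ through intermediate fields. We did not need this,
but it too follows from \eqref{S}.

In $\Gal(\Ks/K)$ let $G_m$ be the stabilizer of the disc $\{z:v(z-x)\geq m+1\}$, and
$G_{m^+}$ the stabilizer of the disc $\{z:v(z-x)>m+1\}$. These groups consist of the
$\sigma$ with $i(\sigma|_L)\geq m$ and $i(\sigma|_L)>m$ respectively. Their fixed
fields are the ramification subfields $K_m\subset K_{m^+}$ of $L$.

\begin{prop}\label{aut}
For every $m\geq0$ we have $b_m=\#\Aut(K_{m^+}/K_m)$.
\end{prop}

\begin{proof}
For $\sigma\in G_m$ put $\lambda(\sigma)=\overline{(\sigma x-x)/x^{m+1}}$. We have
$\lambda(\sigma)=\lambda(\sigma')$ exactly when $v(\sigma x-\sigma'x)>m+1$, that is,
when $\sigma^{-1}\sigma'\in G_{m^+}$. By \eqref{S}, $\lambda$ thus identifies the set
$G_m/G_{m^+}$ of $K_m$-embeddings of $K_{m^+}$ with the set of roots of $S_{m,x}$.

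For $\tau\in G_{m^+}$ we have $\tau\sigma x-x=\tau(\sigma x-x)+(\tau x-x)$, with
$v(\tau x-x)>m+1$ and $\tau x\sim x$. Hence
$\lambda(\tau\sigma)=\tau(\lambda(\sigma))$, so $G_{m^+}$ has equally many fixed
points in the two sets. The fixed embeddings are those with image in $K_{m^+}$,
namely the automorphisms. The fixed roots are those in $\kk$, because $G_{m^+}$
contains $\Gal(\Ks/L)$, which maps onto the absolute Galois group of $\kk$.
\end{proof}

So $b_m$ divides $[K_{m^+}:K_m]$, and since $K_{m^+}\subset K_{m+1}$ the product
$B_{L/K}$ divides $n$. The number of reduced polynomials generating $L$ therefore
divides the number $n/\#\Aut(L/K)$ of conjugates of $L$. In particular a Galois
extension has exactly one reduced polynomial.

\subsection{Comparison with the earlier proofs}
We have kept the digit computation and the level-by-level count of \cite{Monge}. The
simplification lies in what supports them.

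Additivity is proved in \cite[Proposition~2]{Monge} by expanding $\Phi_x$,
estimating the valuations of binomial coefficients, and showing that the points on
the non-horizontal sides of its Newton polygon have abscissae which are powers of the
residue characteristic. The same description of the polygon is used in
\cite[\S3]{PS} and \cite[\S4]{Dist}. It is also the source of additivity in
\cite[\S\S2.3, 6]{Doris}, the briefest account of the reduction that we know, which
treats existence but not the count. Lemma~\ref{add} replaces this analysis by one
identity. The polygon and its dual are then not needed to compute the valuation of
$\Phi_x(x^mT)$ either, since Gauss's lemma gives it.

The invariance of $S_m$ is referred in \cite{Monge} to Theorem~2 of that paper, whose
proof follows a congruence through an iterative Weierstrass factorization. The
invariance of $B_{L/K}$ is deduced there from the statement of
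Proposition~\ref{aut}, proved with norms of higher units and Krasner's lemma. Here,
in the manner of \cite{GP}, both invariances come from \eqref{S}, and
Proposition~\ref{aut} becomes an optional count of fixed points.

\end{document}
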